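\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Motivic sheaves at the residue characteristic]
{The $K(\pi,1)$ property of \'etale Artin--Tate motivic sheaves
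at the residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any scheme and $m\ge2$ an integer, not necessarily invertible
on~$X$. We prove the $K(\pi,1)$ (or silly filtration) conjecture for
Artin--Tate motivic sheaves over $X$ with coefficients $\Z/m$ in the
\'etale topology: every morphism of degree at least two between mixed
objects is a product of morphisms of degree one. For regular $X$, this
identifies \'etale motivic (syntomic) cohomology with Yoneda $\Ext$ groups
in an exact category. In characteristic~$p$ this category consists of
sheaves with a logarithmic Higgs field; in mixed characteristic its
locally constant objects are ordinary local systems. The main step is
the connectivity of the bar construction of $\bigoplus_n\Z/m(n)(R)$ for
every strictly Henselian ring~$R$. The Nisnevich form of the conjecture,
which contains the Koszulity conjecture for Milnor $K$-theory of fields,
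is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\medskip

The \'etale motivic complexes $\Z/m(n)$ on a scheme $X$ are the sheaves
$\mu_m^{\ot n}$ wherever $m$ is invertible. For $m=p^r$ and $X$ smooth
over a perfect field of characteristic~$p$, one has~\cite{GL}
$$
 \Z/p^r(n)=W_r\Om^n_{X,\log}[-n].
$$
In mixed characteristic they are the $p$-adic Tate twists
of~\cite{Gei,Sato}, and Bhatt and Lurie~\cite{BL} have defined them on
all schemes, under the name of syntomic complexes.

According to Beilinson~\cite[5.10]{Beil}, the cohomology of motivic
complexes should consist of $\Ext$ groups in a category of motivic
sheaves. There is a natural candidate for its Artin--Tate part. The sum
$\N=\bigoplus_{n\ge0}\Z/m(n)$ is a sheaf of graded algebras, and inside
the derived category $\D(X)$ of graded $\N$-modules one can take the
iterated extensions of the twists $G(n)$ of \'etale sheaves~$G$. Call
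this subcategory $\M(X)$. The question is whether every morphism
$$
 M\lra N[i],\qquad M,\,N\in\M(X),\quad i\ge2,
$$
is a product of morphisms of degree one between objects of $\M(X)$. When
$\M(X)$ is an exact category, this means that its Yoneda $\Ext$ groups
agree with the morphisms in $\D(X)$.

For Tate motives over a field with rational coefficients, the
corresponding assertion is the $K(\pi,1)$ conjecture of Bloch and
Kriz~\cite{BKr}. Its versions with finite coefficients were formulated by
Positselski~\cite{mat}, who calls it the silly filtration conjecture. For
Tate motives with coefficients $\Z/p$ over a field which has
characteristic~$p$ or contains a primitive $p$-th root of unity, he shows
it to be equivalent to the Koszulity of Milnor $K$-theory modulo~$p$.
Koszulity is known for local and global fields~\cite{num}. It is also
known for fields with a primitive $p$-th root of unity and a finitely
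generated maximal pro-$p$ Galois group, by~\cite{MPQT} and
Pstr\k{a}gowski's recent proof of the Elementary Type
Conjecture~\cite{Pst}. Motivic sheaves over a variety were treated
in~\cite{shv}, for $m$ prime to the characteristic, by a reduction to the
residue fields. A related result for $p$-adic fields with perfect residue
field, with rational coefficients and semistable representations, is due
to D\'eglise and Nizio\l~\cite{DN}.

In the \'etale topology the question is easy if $m$ is invertible on $X$,
since the complexes $\Z/m(n)$ are then sheaves. At a point of
characteristic $p$ dividing~$m$, they have cohomology sheaves in degrees
up to~$n$. These form a large noncommutative-looking system of extension
classes, built from logarithmic forms and $p$-adic nearby cycles, and one
has to control all the higher relations among them. This is the case we
settle. We prove that the answer is positive \emph{for every scheme $X$
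and every~$m$} (Theorem~\ref{silly}). No regularity, no bound on the
ramification, and no roots of unity are required. For a regular scheme we
obtain
$$
 \Ext^i_{\M(X)}(\Z/m,\,\Z/m(n))\simeq H^i(X,\Z/m(n))
$$
for all $i$ and all $n\ge0$ (Corollary~\ref{ext}), together with concrete
descriptions of $\M(X)$ (Section~\ref{explicit}). We know of no earlier
result of this kind at the residue characteristic in arbitrary dimension.

The proof has three steps. The first is an exactness statement for a
Koszul complex with coefficients in differential forms. It passes from
all forms to exact and logarithmic ones by means of the Cartier operator,
in the manner of~\cite{Ill,GS}. The second step uses the Bloch--Kato
filtration on nearby cycles~\cite{BKa} to treat strict Henselizations of
smooth $\Z$-algebras. A left Kan extension argument of the kind used
in~\cite{AMMN,BL} then reaches all strictly Henselian rings
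(Theorem~\ref{local}). The last step goes from stalks to sheaves by
extension by zero from \'etale neighborhoods, as in~\cite{shv}.

Let us state plainly what is not proved. The conjectures of~\cite{mat}
concern the Nisnevich topology, and over a general field they remain
open. Our argument needs the surjectivity of the Artin--Schreier map on
differential forms, which holds only \'etale locally; see
Remark~\ref{failure}.

\Section{\'Etale Artin--Tate Motivic Sheaves}\label{defs}

Everything decomposes according to the prime factors of~$m$. So we fix
a prime~$p$ and an integer $r\ge1$, and put $\La=\Z/p^r$, \ $k=\Z/p$, \
$\mu=\mu_{p^r}$. Complexes are graded cohomologically, and a complex is
\emph{connective} if it has no cohomology in positive degrees. Tensor
products of complexes are derived, and derived categories are understood
as $\infty$-categories. Our algebras and modules carry a second grading,
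the \emph{weight}, which is written as a lower index.

We use the following properties of the syntomic complexes $\La(n)$,
$n\ge0$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item The rule $R\mapsto\N(R)=\bigoplus_{n\ge0}\La(n)(R)$ is a functor
from commutative rings to weight-graded $E_\infty$-algebras over~$\La$,
satisfying \'etale descent in each weight. The sheaf $\La(0)$ is the
constant sheaf $\La$, and $\La(n)\ot_\La k=k(n)$. Where $p$ is
invertible, one has $\La(n)=\mu^{\ot n}$, compatibly with
products~\cite[Section~8.4]{BL}.
\item Each functor $\La(n)$ is left Kan extended from smooth
$\Z$-algebras~\cite[Proposition~8.4.10]{BL}. In particular, it commutes
with filtered colimits.
\item Let $X$ be regular and $p$-torsion free, and let $j\colon X[1/p]\to
X$ be the inclusion. Then $\La(n)$ has cohomology sheaves only in degrees
$\le n$~\cite{AMMN}. The map $\La(n)\to Rj_*\mu^{\ot n}$ is an
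isomorphism on $\cH^i$ for $i<n$. On $\cH^n$ it is injective, and its
image is generated by the symbols of units of
$\mathcal O_X$~\cite[Theorem~1.8]{BM}.
\item If $X$ is a regular scheme of characteristic~$p$, then
$\La(n)=\nu_r^n[-n]$, where $\nu^n_r=W_r\Om^n_{X,\log}$
\cite{BMS,BM}.
\end{enumerate}

Let $X$ be a scheme and $D(X)$ the derived category of \'etale sheaves of
$\La$-modules on it. We regard $\N$ as a weight-graded algebra in $D(X)$.
By~(ii), its stalks are the algebras $\N(R)$, where $R$ runs over the
strict Henselizations of~$X$. Let $\D(X)$ be the category of
weight-graded $\N$-modules in $D(X)$. For a sheaf of $\La$-modules $G$
and $w\in\Z$, let $G\wt w$ be the module $\N\ot_\La G$ with $G$ placed in
weight~$w$. Such modules are called \emph{pure}. We have
\begin{equation}\label{adj}
 \Hom_{\D(X)}(G\wt w,N[i])=\Hom_{D(X)}(G,N_w[i]).
\end{equation}
In particular, $\La\wt{-n}$ is the Tate object of the Introduction:
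$$
 \Hom_{\D(X)}(\La\wt0,\La\wt{-n}[i])=H^i(X,\La(n)).
$$

The category $\M(X)$ of \emph{\'etale Artin--Tate motivic sheaves} is the
smallest full subcategory of $\D(X)$ containing the pure modules and
closed under extensions. A morphism in $\M(X)$ is an \emph{inflation} if
its cone belongs to $\M(X)$. Compositions of inflations are inflations.

\begin{lem}\label{basic}
\textup{(a)} Every $N\in\M(X)$ has a functorial finite increasing
filtration $N^{\le w}$ with pure successive quotients $G_w\wt w$.

\textup{(b)} If $X$ is regular, then $\Hom_{\D(X)}(M,N[i])=0$ for all
$M,N\in\M(X)$ and $i<0$. Hence $\M(X)$ is an exact category, whose exact
triples are the distinguished triangles with terms in $\M(X)$.
\end{lem}

\begin{proof}
By~\eqref{adj}, the group $\Hom(G\wt w,G'\wt{w'}[i])$ vanishes for $w<w'$
and equals $\Ext^i(G,G')$ for $w=w'$. So the factors of an iterated
extension can be arranged by increasing weight, extensions of pure
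modules of the same weight are pure, and morphisms respect the resulting
filtration.

For regular $X$, the complexes $k(n)$ have no cohomology sheaves in
negative degrees, by (iii) and~(iv). Every sheaf $G$ has a finite
filtration with quotients killed by~$p$, so the same is true of
$\La(n)\ot_\La G$. The vanishing in~(b) now follows from~\eqref{adj}. For
the exact structure, see~\cite[Section~A.8]{mat}.
\end{proof}

\Section{Koszul Complexes of Differential Forms}\label{forms}

Let $\bar R$ be a strict Henselization of a smooth $k$-algebra, and let
$\Om=\bigoplus_i\Om^i_{\bar R}$. Choose \'etale coordinates
$t_1,\dots,t_d$ which are units. Then $\Om$ is the exterior algebra over
$\bar R$ on the forms $\dlog t_\alpha$. Let $B\subset\Om$ be the subgroup
of exact forms. The inverse Cartier operator $\gamma$ is a ring
isomorphism from $\Om$ to the de Rham cohomology of~$\bar R$. It fixes
the classes of logarithmic forms, and the subalgebra
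$\nu=\bigoplus_i\nu^i$ spanned by these is the kernel of
$1-\gamma$~\cite[0.2.1 and~0.2.4]{Ill}. So we have exact sequences of
graded $\nu$-modules
\begin{gather}
 0\lra B\lra\Om\lra\Om/B\lra0, \label{s1}\\
 0\lra\Om\overset{\gamma}\lra\Om/B\overset{d}\lra B'\lra0, \label{s2}\\
 0\lra\nu\lra\Om\overset{1-\gamma}\lra\Om/B\lra0. \label{s3}
\end{gather}
Here $B'^{\,i}=B^{i+1}$, with the action of $\nu$ twisted by the usual
sign. The last map in~\eqref{s3} is surjective because it takes
$f\dlog t_{\alpha_1}\dotsm\dlog t_{\alpha_i}$ to
$(f-f^p)\dlog t_{\alpha_1}\dotsm\dlog t_{\alpha_i}$ and $\bar R$ is
strictly Henselian.

Put $V=\nu^1$ and $I=\ker(V\ot_kV\to\nu^2)$. Let $C_0=k$, \ $C_1=V$, and
$$
 C_n=\bigcap\nolimits_{a+b=n-2}V^{\ot a}\ot I\ot V^{\ot b}
 \subset V^{\ot n}.
$$
The space $C=\bigoplus_nC_n$ is the diagonal part of the homology of the
bar complex of the graded commutative algebra~$\nu$. It is therefore a
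commutative algebra under the shuffle product.

For a graded left $\nu$-module $M$, let $K(M)_n$ be the complex with the
term $C_{n-i}\ot_kM^i$ in degree~$i$. Its differential is given by the
inclusion $C_j\subset C_{j-1}\ot V$ and the action of $V$ on~$M$. Write
$h^i_n(M)$ for its cohomology. The functor $K$ is exact.

\begin{lem}\label{omega}
One has $h^i_n(\Om)=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
Write $v\in V$ as $\sum_\alpha v_\alpha\dlog t_\alpha$ with
$v_\alpha\in\bar R$. Let $\partial_\alpha$ be the $\bar R$-linear
operator on $E=C\ot_k\bar R$ which removes the last tensor factor $v$ and
multiplies by~$v_\alpha$. These operators are derivations of the shuffle
product, and they lower the degree. They commute with each other because
$I$ maps to zero in~$\Om^2$. The complex $K(\Om)$ is the Koszul complex
of $\partial_1,\dots,\partial_d$ acting on~$E$. It is thus enough to show
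that each $\partial_\alpha$ is surjective on
$E_\alpha=\bigcap_{\beta<\alpha}\ker\partial_\beta$.

The tensors $x_\alpha^{[j]}=(\dlog t_\alpha)^{\ot j}$ belong to~$C$. For
$j\ge1$ they satisfy $\partial_\alpha x_\alpha^{[j]}=x_\alpha^{[j-1]}$,
and they are killed by $\partial_\beta$ for $\beta\ne\alpha$. Given
$c\in E_\alpha$, the finite sum
$$
 c'=\sum\nolimits_{j\ge0}(-1)^j\,x_\alpha^{[j+1]}\,\partial_\alpha^{\,j}c
$$
lies in $E_\alpha$, and $\partial_\alpha c'=c$.
\end{proof}

\begin{lem}\label{exact}
One has $h^i_n(\Om/B)=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
Let $i\ge1$. By Lemma~\ref{omega}, the sequences~\eqref{s1}
and~\eqref{s2} give isomorphisms
$$
 h^{i+1}_n(B)\simeq h^i_n(\Om/B)\simeq h^i_n(B')\simeq h^{i+1}_{n+1}(B).
$$
So these groups do not depend on~$n$. The first one vanishes for
$n\le i$, since then $C_{n-i-1}=0$.
\end{proof}

From now on, $\nu^i$ and $\Om^i$ are placed in weight~$i$ and
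cohomological degree~$i$.

\begin{prop}\label{koszul}
The complexes $k\ot_\nu k$ and $k\ot_\nu\Om$ are concentrated in
degree~$0$.
\end{prop}

\begin{proof}
The sequence~\eqref{s3} and the two lemmas show that $h^i_n(\nu)=0$ for
$i\ge2$. For $n>0$, the definition of $C_n$ says that $h^0_n(\nu)$ and
$h^1_n(\nu)$ vanish as well. Hence $K(\nu)=C\ot_k\nu$ is a free
resolution of the right $\nu$-module~$k$, with generators in total
degree~$0$. It follows that $K(M)$ computes $k\ot_\nu M$. Take $M=k$ and
$M=\Om$.
\end{proof}

\Section{Smooth Schemes over the Integers}\label{smooth}

In this section $\La=k$. We begin with a criterion for connectivity.

\begin{lem}\label{criterion}
Let $E$ be a nonnegatively weight-graded dg-algebra over~$k$ with zero
differential and $E_0=k$. Suppose that $E=D\oplus J$, where $D$ is a
subalgebra and $J$ is a two-sided ideal. If $k\ot_Dk$ and $k\ot_DJ[1]$
are connective, then so is $k\ot_Ek$.
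\end{lem}

\begin{proof}
Filter the reduced bar complex of $E$ by the number $s$ of tensor factors
taken from~$J$. The filtration is finite in each weight, and its $s$-th
quotient is the iterated bar complex computing
\begin{equation}\label{iter}
 k\ot_DJ[1]\ot_D\dotsb\ot_DJ[1]\ot_Dk
\end{equation}
with $s$ copies of~$J$. Let $Y$ be a connective right dg-module over $D$
in nonnegative weights. Its filtration by weight has connective quotients
on which $D$ acts through~$k$. By the hypothesis, $Y\ot_DJ[1]$ and
$Y\ot_Dk$ are then connective. Starting from $Y=k$, we find
that~\eqref{iter} is connective.
\end{proof}

Let $R$ be a strict Henselization of a smooth $\Z$-algebra at a point of
characteristic~$p$. We use the notation of Section~\ref{forms} for
$\bar R=R/p$. Let $H$ be the cohomology algebra of $\N(R)$.

\begin{lem}\label{structure}
The algebra $H$ has a finite multiplicative filtration such that
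$\gr H=D\oplus J$, where $D=\nu[t]$ is a polynomial algebra over~$\nu$ on
a generator of degree~$0$ and weight $p-1$, and $J$ is an ideal. As a
$D$-module, $J$ is the direct sum of $D$ and $p-1$ copies of $\Om[t]$,
each summand having its degrees raised by~$1$ and its weights raised by a
positive integer.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. Put $R'=R[\zeta]$ and
$\varpi=1-\zeta$, so that $R'/\varpi=\bar R$. Let
$A^i=H^i(R'[1/p],\mu_p^{\ot i})$. For $s\ge1$, let $U^s\subset A$ be the
ideal generated by the symbols $\{a\}$ with $a\in1+\varpi^sR'$, and put
$U^0=A$. The absolute ramification index of $\Z_p[\zeta]$ is $p-1$. So
the theorem of Bloch and Kato~\cite[Theorem~1.4 and
Corollary~1.4.1]{BKa} (see also~\cite[Section~3]{Sato}) reads as follows.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The algebra $A$ is generated by symbols, and
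$\gr^0A=\nu\oplus\nu\cdot\{\varpi\}$ is a free $\nu$-module of rank two.
The symbol of a unit $\tilde y$ of $R'$ corresponds to $\dlog y$, where
$y$ is its reduction.
\item For $1\le s\le p-1$ there is an isomorphism
$\Om^{i-1}\simeq\gr^sA^i$ taking $x\dlog y_1\dotsm\dlog y_{i-1}$ to
$\{1+\varpi^s\tilde x,\tilde y_1,\dots,\tilde y_{i-1}\}$.
\item $U^p=0$.
\end{enumerate}

The filtration $U$ is multiplicative. Indeed, the group $1+\varpi^sR'$ is
generated by the elements $1+a$ with $a\in\varpi^sR'^{\,*}$. For such an
$a$ and any $b\in\varpi^{s'}R'$, where $s,s'\ge1$, the Steinberg relation
for $-a(1+b)$ gives
$$
 \{1+a,\,1+b\}=\{-a(1+b),\ 1+ab/(1+a)\}\in U^{s+s'}.
$$

The Galois group $\Delta=(\Z/p)^*$ of $R'[1/p]$ over $R[1/p]$ has order
prime to~$p$. Let $\tau\in H^0(R'[1/p],\mu_p)$ be the class of~$\zeta$;
it has degree~$0$ and weight~$1$. Then
$$
 H^+:=\bigoplus\nolimits_{i\le n}H^i(R[1/p],\mu_p^{\ot n})
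 =A[\tau]^\Delta.
$$
An element $\delta\in\Delta$ multiplies $\tau$ by~$\delta$, and it
multiplies $\varpi$ by $\delta$ modulo~$\varpi^2$. The lifts
$\tilde x,\tilde y$ can be chosen in~$R$. So $\delta$ acts on $\gr^sA$ by
the scalar $\delta^s$ for $1\le s\le p-1$. It acts trivially on $\gr^0A$,
since $\dlog\delta=0$. With $t=\tau^{p-1}$, we obtain
$$
 \gr^0H^+=\nu[t]\oplus\nu[t]\cdot\{\varpi\},\qquad
 \gr^sH^+=(\gr^sA)[t]\cdot\tau^{p-1-s}.
$$

By~(iii), $H$ is a subalgebra of $H^+$ which differs from it only in the
components with $i=n$. These components form the algebra $A^\Delta$,
whose graded pieces are $\nu\oplus\nu\cdot\{\varpi\}$ and $U^{p-1}$. The
part belonging to $H$ is spanned by the symbols of units of~$R$. Such
symbols span $U^{p-1}$, by~(b) and the congruence
$\varpi^{p-1}\equiv-p\pmod{\varpi^p}$. Their images in $\gr^0A$
span~$\nu$. Thus for the filtration induced on~$H$,
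$$
 \gr H=\nu[t]\ \oplus\ \nu[t]\cdot\{\varpi\}t\ \oplus\
 \bigoplus\nolimits_{s=1}^{p-1}(\gr^sA)[t]\cdot\tau^{p-1-s}.
$$
Take for $D$ the first summand and for $J$ the sum of the others. This is
an ideal because $\{\varpi,\varpi\}=\{\varpi,-1\}$ vanishes in $\gr^0A$.
Its structure as a $D$-module is given by (a) and~(b).
\end{proof}

\begin{prop}\label{unram}
For $R$ as above, $k\ot_{\N(R)}k$ is connective.
\end{prop}

\begin{proof}
By Proposition~\ref{koszul}, the complex
$k\ot_Dk=(k\ot_\nu k)\ot_k(k\ot_{k[t]}k)$ lies in degrees $0$ and~$-1$.
Both $k\ot_DD$ and $k\ot_D\Om[t]=k\ot_\nu\Om$ lie in degree~$0$, so
$k\ot_DJ$ lies in degree~$1$. By Lemma~\ref{criterion},
$k\ot_{\gr H}k$ is connective.

There are spectral sequences from the cohomology of $k\ot_{\gr H}k$ to
that of $k\ot_Hk$, and from the latter to the cohomology of
$k\ot_{\N(R)}k$. They come from filtrations of bar complexes which are
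finite in each weight, so they converge.
\end{proof}

\Section{Strictly Henselian Rings}

We return to $\La=\Z/p^r$. For a ring $R$, put
$\mathcal B(R)=\La\ot_{\N(R)}\La$, where the augmentation of $\N(R)$ is
the projection to weight zero when $R$ is strictly Henselian. For general
$R$ we use the same notation after replacing the weight zero component of
$\N(R)$ by~$\La$. Here is the first of our two main theorems.

\begin{thm}\label{local}
The complex $\mathcal B(R)$ is connective for every strictly Henselian
local ring~$R$.
\end{thm}

\begin{proof}
The complex $\mathcal B(R)$ is an iterated extension of $r$ copies of
$\mathcal B(R)\ot_\La k$. By~(i), the latter is the same construction
with coefficients~$k$. So we may assume that $\La=k$.

Let $\mathcal S$ be the category of smooth $\Z$-algebras $S$ equipped
with a homomorphism $S\to R$. It has finite coproducts, hence it is
sifted. By~(ii), $k(n)(R)$ is the colimit of $k(n)(S)$ over~$\mathcal S$.
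The bar construction is a geometric realization of tensor powers, so it
commutes with sifted colimits of algebras. Therefore
$\mathcal B(R)=\varinjlim_{\mathcal S}\mathcal B(S)$.

The residue field of $R$ defines a geometric point of each $S$. Let
$S^{sh}$ be the strict Henselization at this point. The map $S\to R$
factors through $S^{sh}$, functorially in~$S$. So the identity of
$\mathcal B(R)$ factors as
$$
 \varinjlim\nolimits_{\mathcal S}\mathcal B(S)\lra
 \varinjlim\nolimits_{\mathcal S}\mathcal B(S^{sh})\lra\mathcal B(R).
$$
Connectivity is preserved by colimits and retracts, and it remains to see
that each $\mathcal B(S^{sh})$ is connective. If the residue
characteristic is~$p$, this is Proposition~\ref{unram}. Otherwise
$\N(S^{sh})$ is concentrated in degree~$0$ by~(i), and the assertion is
clear.
\end{proof}

\begin{rem}\label{failure}
Lemmas~\ref{omega} and~\ref{exact} also hold, with the same proofs, for
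the function field $F$ of a variety over~$k$. But the map $1-\gamma$
in~\eqref{s3} then has a cokernel, the $\nu$-module
$Q=\bigoplus_iH^1(F,\nu^i)$, and all one gets is
$h^{i+2}_n(\nu)\simeq h^i_n(Q)$ for $i\ge1$. The Koszulity conjecture for
$F$ requires these groups to vanish. We do not know how to prove this.
\end{rem}

\Section{Silly Filtration Theorem}

Let $X$ be an arbitrary scheme.

\begin{lem}\label{vanish}
Let $N\in\M(X)$ and $n\in\Z$. If $\cH^1(N_w)=0$ for all $w\le n$, then
the complexes $N_w$ are connective for all $w\le n$.
\end{lem}

\begin{proof}
Let $Y$ be the stalk of $N$ at a geometric point with strict
Henselization~$R$. It is an $\N(R)$-module whose weights are bounded
below. The complex $T=\La\ot_{\N(R)}Y$ is concentrated in degree~$0$,
because this holds for pure modules and is preserved by extensions.

Argue by induction on~$w$. The filtration of $Y$ by weight gives a
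distinguished triangle
$$
 Y_w\lra T_w\lra T'\lra Y_w[1],
$$
where $T'$ is an iterated extension of the complexes
$\mathcal B(R)_{w-v}\ot_\La Y_v$ with $v<w$. These are connective, by
Theorem~\ref{local} and the induction hypothesis. Hence $H^i(Y_w)=0$ for
$i\ge2$. For $i=1$ this is the assumption.
\end{proof}

\begin{lem}\label{embed}
For any $N\in\M(X)$ and $n\in\Z$ there is an inflation $N\to N'$ such
that $N'_n$ is connective.
\end{lem}

\begin{proof}
Fix a weight~$w$. Let $P$ be the direct sum of the sheaves $u_!\La$ over
all pairs consisting of an \'etale morphism $u\colon U\to X$, with $U$
affine, and a class in $H^1(U,N_w)$. The tautological map $P[-1]\to N_w$
is surjective on~$\cH^1$. By~\eqref{adj} it defines a morphism
$P\wt w[-1]\to N$. Let $\tilde N$ be its cone. Then $N\to\tilde N$ is an
inflation, it is an isomorphism in weights below~$w$, and
$\cH^1(\tilde N_w)=0$.

Perform this construction for the successive integers~$w$, from the
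lowest weight of $N$ up to~$n$, and apply Lemma~\ref{vanish}.
\end{proof}

The second main theorem is the silly filtration property.

\begin{thm}\label{silly}
Let $X$ be any scheme, $M,N\in\M(X)$, and let $\xi\colon M\to N[i]$ be a
morphism in $\D(X)$ with $i\ge1$. Then $\xi$ is annihilated by an
inflation $N\to N'$. Consequently, $\xi$ is a composition
$$
 M=M^0\lra M^1[1]\lra\dotsb\lra M^i[i]=N[i]
$$
with all $M^a\in\M(X)$.
\end{thm}

\begin{proof}
We use induction on~$i$. A morphism of degree one is annihilated by the
inflation in the extension that it classifies. Let $i\ge2$.

Suppose that $M$ is an extension of $M''$ by $M'$, and that the assertion
is known in degree~$i$ for both of them and for all~$N$. After an
inflation, $\xi$ vanishes on~$M'$, so it comes from~$M''$. A second
inflation then annihilates it. So we may assume that $M=G\wt n$ is pure.
By Lemma~\ref{embed}, we may also assume that $N_n$ is connective.

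View $\xi$ as a morphism $G\to N_n[i]$ in $D(X)$. For any section
$g\in G(U)$, the class $\xi(g)\in H^i(U,N_n)$ vanishes on an \'etale
cover of~$U$, because $\cH^i(N_n)=0$. Hence there is an epimorphism
$P\to G$, with $P$ a direct sum of sheaves $u_!\La$, whose composition
with $\xi$ is zero. Let $G'$ be its kernel. Then $\xi$ factors as
$$
 G\wt n\lra G'\wt n[1]\lra N[i].
$$
The second arrow is a shift of a morphism of degree $i-1\ge1$ between
objects of $\M(X)$. By the induction hypothesis it is annihilated by an
inflation, and therefore so is~$\xi$.

If $\xi$ is annihilated by an inflation with cone~$N''$, it factors as
$M\to N''[i-1]\to N[i]$. The last assertion follows by iteration.
\end{proof}

\begin{cor}\label{ext}
If $X$ is regular, the natural maps
$$
 \Ext^i_{\M(X)}(M,N)\lra\Hom_{\D(X)}(M,N[i])
$$
are isomorphisms for all $M,N\in\M(X)$ and $i\ge0$. In particular, for
$n\ge0$,
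$$
 \Ext^i_{\M(X)}(\La\wt0,\La\wt{-n})\simeq H^i(X,\La(n)).
$$
\end{cor}

\begin{proof}
By Lemma~\ref{basic}(b), these maps form a morphism of $\delta$-functors
in $N$ on the exact category $\M(X)$. It is an isomorphism for $i=0$. In
positive degrees both functors are effaceable, the first by the
definition of Yoneda $\Ext$ and the second by Theorem~\ref{silly}.
\end{proof}

\Section{Explicit Descriptions}\label{explicit}

We finish by describing the exact category $\M(X)$, for regular $X$, in
terms that do not involve derived categories. Descriptions of this type
over fields go back to~\cite[Sections~1 and~3]{mat}.

\begin{lem}\label{faithful}
Let $F$ be an exact functor between exact categories. Suppose that every
object of the source is an iterated extension of objects of a class
$\mathcal P$, and that $F$ is bijective on $\Hom(M,N)$ for all
$M\in\mathcal P$ and all~$N$. Then $F$ is fully faithful.
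\end{lem}

\begin{proof}
For $M\in\mathcal P$, the functor is injective on $\Ext^1(M,N)$, since a
splitting of the image of an extension comes from a splitting of the
extension. Now induct on the length of the first argument, using the five
lemma.
\end{proof}

Let $X$ be regular of characteristic~$p$. The sheaves $\nu_r^n$ are flat
over~$\La$, by (i) and~(iv). A \emph{graded logarithmic Higgs sheaf} is a
finite direct sum $V=\bigoplus_wV_w$ of \'etale sheaves of $\La$-modules
with maps
$$
 \theta\colon V_w\lra\nu^1_r\ot_\La V_{w-1}
$$
such that the induced maps
$\theta\wedge\theta\colon V_w\to\nu_r^2\ot_\La V_{w-2}$ vanish. Such
objects form an abelian category.

\begin{prop}
For a regular scheme $X$ of characteristic~$p$, the exact category
$\M(X)$ is equivalent to the category of graded logarithmic Higgs
sheaves. Hence the groups $H^{i-n}(X,W_r\Om^n_{X,\log})$ are the groups
$\Ext^i(\La,\La(n))$ in this abelian category, where $\La(n)$ is the
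constant sheaf in weight~$-n$.
\end{prop}

\begin{proof}
Since $\N_n$ is concentrated in degree~$n$, the algebra $\N$ is the
dg-algebra $\bigoplus_n\nu_r^n[-n]$ with zero differential. Let $\Psi(V)$
be the module $\N\ot_\La V$ with the differential induced by~$\theta$.
This is an exact functor to $\M(X)$, and $\Psi(V)_w$ is the complex
$$
 V_w\lra\nu_r^1\ot V_{w-1}\lra\nu_r^2\ot V_{w-2}\lra\dotsb
$$
starting in degree~$0$. By~\eqref{adj}, a morphism $G\wt w\to\Psi(V)$ is
the same as a map $G\to\ker(\theta|_{V_w})$. So $\Psi$ is fully faithful
by Lemma~\ref{faithful}.

If $V$ has only weights below~$w$, the complex above starts in
degree~$1$. A morphism $G\wt w\to\Psi(V)[1]$ is then a map
$G\to\nu_r^1\ot V_{w-1}$ killed by the differential. This is exactly a
Higgs structure on $V\oplus G$ extending that of~$V$. By
Lemma~\ref{basic}(a), $\Psi$ is essentially surjective. Finally, a triple
of Higgs sheaves is exact if its image is, as one sees by applying
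$\La\ot_\N-$, which recovers~$V$.
\end{proof}

Now let $X$ be regular and $p$-torsion free, and let $j\colon X[1/p]\to
X$ be the inclusion. Call $N\in\M(X)$ \emph{locally constant} if all the
sheaves $G_w$ of Lemma~\ref{basic}(a) are locally free of finite rank
over~$\La$. An \emph{ordinary local system} is a locally constant sheaf
$L$ on $X[1/p]$ with a finite decreasing filtration $F$ satisfying two
conditions.
\begin{enumerate}
\item One has $\gr_F^nL\simeq j^*G^n\ot\mu^{\ot n}$, where $G^n$ is
locally free of finite rank on~$X$.
\item The extension $F^nL/F^{n+2}L$ defines a section of the sheaf
$\cH om(G^n,G^{n+1})\ot R^1j_*\mu$ which lies in the subsheaf
$\cH om(G^n,G^{n+1})\ot\mathcal O_X^*/p^r$.
\end{enumerate}
Morphisms are the maps preserving the filtrations. Since $X$ is normal,
$j^*$ is fully faithful on locally free sheaves, so $L$ determines the
sheaves~$G^n$.

\begin{prop}
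For a regular $p$-torsion free scheme $X$, the locally constant objects
of $\M(X)$ form a category equivalent to that of ordinary local systems.
\end{prop}

\begin{proof}
Let $\Phi(N)$ be the weight zero part of
$\bigl(\bigoplus_{n\in\Z}\mu^{\ot n}\bigr)\ot_{j^*\N}j^*N$. Then
$\Phi(G\wt w)=j^*G\ot\mu^{\ot-w}$. For locally constant $N$, filter
$\Phi(N)$ by the subsheaves $F^n=\Phi(N^{\le-n})$. We obtain an exact
functor to the category of filtered sheaves satisfying~(1).

Let $Z_w(N)$ be the cone of the natural map
$$
 N_w\lra Rj_*\bigl(\Phi(N^{\le w})\ot\mu^{\ot w}\bigr).
$$
It is an iterated extension of the complexes $G_{w-n}\ot Z(n)$ with
$n\ge0$, where $Z(n)$ is the cone of $\La(n)\to Rj_*\mu^{\ot n}$.
By~(iii), $Z(n)$ has no cohomology sheaves in degrees below $\max(n,1)$,
and $\cH^1Z(1)=R^1j_*\mu/(\mathcal O_X^*/p^r)$. So $Z_w(N)$ lies in
degrees $\ge1$. By~\eqref{adj}, $\Phi$ is bijective on morphisms from
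pure locally constant objects, and it is fully faithful by
Lemma~\ref{faithful}.

Suppose that $G_v=0$ for $v\ge w$, and let $G$ be locally free of finite
rank. An extension of $\Phi(G\wt w)$ by $\Phi(N)$ comes from $\M(X)$ if
and only if its class has zero image in
$$
 H^1(X,\,G^\vee\ot Z_w(N))=H^0(X,\,G^\vee\ot\cH^1Z_w(N)).
$$
The sheaf $\cH^1Z_w(N)$ embeds into $G_{w-1}\ot\cH^1Z(1)$, because the
pieces with $n\ge2$ start in degree at least~$2$. So the obstruction
vanishes exactly when condition~(2) holds at this step of the filtration.
Induction on the length of the filtration identifies the essential image
of~$\Phi$.
\end{proof}

\bigskip
\end{document}
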